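\documentclass[12pt]{article}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\card}{Card}
\DeclareMathOperator{\alf}{Alph}
\DeclareMathOperator{\Pal}{Pal}
\DeclareMathOperator{\pal}{pal}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{On Words with Boundedly Many Palindromic Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu(u)$ be the least number of palindromic factors whose positions determine the
word $u$ up to renaming of letters. Harju, Huova and Zamboni proved that a binary word
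satisfies $\mu(u)\le 3$ exactly when it occurs in a double Sturmian word. We characterize,
over every finite alphabet, all infinite words on whose factors $\mu$ is bounded. In the
binary case they are the words of finite palindromic defect in which only finitely many
palindromes have two palindromic extensions. A word with bound $k$ has a uniformly recurrent
suffix, its complexity is eventually affine with slope at most $k-2$, and up to a prefix it
is a morphic image of a rich word with unique palindromic extensions on at most $k-1$
letters. Both bounds are sharp. We also list all finite words with $\mu(u)\le 3$ over
arbitrary alphabets. Finally, when $k$ is part of the input, deciding whether $\mu(u)\le k$
is NP-complete even for binary words.
\end{abstract}

\section{Introduction}

Several important families of words can be recognized from their palindromic factors. This
is true of Sturmian words \cite{DrPi}, and it is how rich words and words of finite defect
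are defined \cite{DrJuPi,BrHaNiRe,GlJuWiZa}. Harju, Huova and Zamboni \cite{HHZ} asked how
many palindromes it takes to describe one given word.

All alphabets are finite, and positions are numbered by $\nats=\{1,2,\ldots\}$. For an
interval $I=[i,j]$ of positions of a word $u$, we put $u[I]=u_i\cdots u_j$ and let $\rho_I$
be the \emph{reflection} $t\mapsto i+j-t$ of $I$. We write $\Pal(u)$ for the set of
nonempty intervals $I$ such that $u[I]$ is a palindrome, $\alf(u)$ for the set of letters
of $u$, and $u^R$ for the reversal of $u$.

\begin{definition}[\cite{HHZ}]
A set $S\subseteq\Pal(u)$ \emph{generates} the finite word $u$ if every word $v$ of length
$|u|$ with $S\subseteq\Pal(v)$ is a letter-to-letter image of $u$. Equivalently, any two
positions of $u$ carrying the same letter are joined by a sequence of reflections $\rho_I$
with $I\in S$. The least size of a generating set is $\mu(u)$, and $\mu(u)=+\infty$ if
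there is none. For an infinite word $x$, the supremum of $\mu$ over the factors of $x$ is
$\psi(x)$.
\end{definition}

\begin{example}
The intervals $[1,3]$ and $[1,7]$ generate $abacaba$. The word $aabbcc$ needs three
generators, and $abca$ has no generating set.
\end{example}

The main theorem of \cite{HHZ} says that a binary word $u$ has $\mu(u)\le3$ if and only if
it is a factor of a \emph{double Sturmian} word, that is, of the image of a Sturmian word
under a morphism $0\mapsto0^i$, $1\mapsto1^j$ with $i,j\in\{1,2\}$. The same paper shows that
$\psi(x)\ge3$ for aperiodic $x$, and that $\psi$ is infinite for the Thue--Morse word. We
know of no earlier classification for a bound larger than $3$ or for more than two letters.
Here we determine all infinite words with $\psi(x)<+\infty$.

Some terminology is needed. A \emph{complete return} to $w$ is a factor with exactly two
occurrences of $w$, one as a prefix and one as a suffix. A word is \emph{weakly rich}
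\cite{GlJuWiZa} if all complete returns to its letters are palindromes. Every binary word
is weakly rich, and a word which is not weakly rich has a factor with no generating set
(Lemma~\ref{weak}). The \emph{defect} $D(u)$ of a finite word \cite{BrHaNiRe} is $|u|$ minus
the number of its distinct nonempty palindromic factors. For an infinite word it is the
supremum over all prefixes, or equivalently over all factors. Words of defect zero are
\emph{rich}.

An \emph{extension} of a palindromic factor $q$ is a factor $aqa$, where $a$ is a letter.
More generally, $q$ is \emph{central} in every word $vqv^R$. We let $\beta(x)$ be the
supremum of the sizes of sets of palindromic factors of $x$ of length at least $2$, none of
which is central in another. Following \cite{Jungle}, an infinite word has \emph{property
PE} if each of its palindromic factors, including the empty word $\eps$, has exactly one
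extension. On two letters this characterizes Sturmian words \cite{DrPi}. Sturmian words and,
more generally, Arnoux--Rauzy words are rich and have property PE; see \cite{Jungle}.
Finally, $f_x(n)$ is the number of factors of $x$ of length $n$.

\begin{thm}\label{main}
Let $x$ be a weakly rich infinite word, for instance any infinite binary word. The following
are equivalent:
\begin{itemize}
\item[(i)] $\psi(x)<+\infty$;
\item[(ii)] $D(x)<+\infty$, and only finitely many palindromic factors of $x$ have more than
one extension;
\item[(iii)] $x=w\varphi(z)$, where $w$ is a finite word, $z$ is a rich word with property
PE, and $\varphi$ is a nonerasing morphism for which there is a palindrome $p$ such that
$\varphi(a)p$ is a palindrome for each letter $a$.
\end{itemize}
In this case $x$ has a uniformly recurrent suffix, there are integers $s$ and $c$ such that
$f_x(n)=sn+c$ for all large $n$, and
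\[
s+2\le\psi(x)\le\beta(x)+D(x).
\]
Moreover, the word $z$ in (iii) can be chosen on at most $\psi(x)-1$ letters.
\end{thm}

Condition (iii) is the counterpart, for an arbitrary bound, of being double Sturmian.
Condition (ii) explains the Thue--Morse example, since that word has infinite defect
\cite{GlJuWiZa}. By the next statement, each of the inequalities above is attained for every
finite value of $\psi$.

\begin{cor}\label{exact}
If $z$ is a rich word with property PE on $d$ letters, then $\psi(z)=d+1$ and $s=d-1$. In
particular this holds for Arnoux--Rauzy words.
\end{cor}

For the bound $3$ we obtain an explicit list of finite words, which removes the hypothesis
on the alphabet from the theorem of \cite{HHZ}.

\begin{definition}
A palindrome is \emph{simple} if it has the form $vcv^R$, where $|c|\le1$ and no letter is
repeated in $vc$. A \emph{dilated Sturmian} word is the image of a Sturmian word under a
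morphism $0\mapsto PQ$, $1\mapsto PR$, where $P,Q,R$ are simple palindromes with pairwise
disjoint alphabets and $Q,R$ are nonempty.
\end{definition}

On two letters $P$ must be empty, and these morphisms reduce to the doubling morphisms above.

\begin{thm}\label{three}
A finite word $u$ over any alphabet has $\mu(u)\le3$ if and only if $u=s\,r\,y\,r^R\,t$,
where $y$ is a factor of a dilated Sturmian word, the letters of $srt$ are pairwise distinct
and do not occur in $y$, and $y$ is a palindrome if $r\ne\eps$. Any of $s,r,y,t$ may be empty.
\end{thm}

Proposition~\ref{formula} expresses $\mu$ and $\psi$ exactly, as the least width of a certain
forest. Our last result shows that, unless $\mathrm{P}=\mathrm{NP}$, there is no efficiently
testable description of the words with $\mu(u)\le k$ which is uniform in $k$.

\begin{thm}\label{hard}
Given a binary word $u$ and an integer $k$, it is NP-complete to decide whether $\mu(u)\le k$.
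\end{thm}

For the related problem of describing a word by the fewest equalities between factors,
NP-hardness was shown by Shibata and Bannai \cite{ShBa}. Our reduction does not rely on theirs.

\section{Preliminaries}

We replace a generating set by the family of all palindromes that it visibly forces. For
$I=[i,j]$ with $|I|\ge3$, put $I^\circ=[i+1,j-1]$.

\begin{definition}
Let $\Omega\subseteq\nats$ be a finite or infinite interval. A \emph{system} on $\Omega$ is a
set $C$ of finite nonempty subintervals of $\Omega$ which contains all singletons and satisfies
\begin{itemize}
\item[(C1)] if $I\in C$ and $|I|\ge3$, then $I^\circ\in C$;
\item[(C2)] if $I,J\in C$ and $J\subseteq I$, then $\rho_I(J)\in C$.
\end{itemize}
\end{definition}

For example, $\Pal(u)$ is a system. We denote by $\langle S\rangle$ the smallest system
containing $S$.

Fix a system $C$. The \emph{hull} of two intervals is the smallest interval containing both.
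Two distinct intervals of equal length, not necessarily in $C$, are \emph{linked} if their
hull is in $C$. By (C1), this happens exactly when they are exchanged by some $\rho_I$ with
$I\in C$. Let $\sim$ be the equivalence relation generated by links. By (C2), $C$ is a union
of classes, and we call these classes the \emph{nodes} of $C$.

We say that $C$ \emph{fits} a word $u$ if, for all positions $i$ and $j$, we have $i\sim j$
exactly when $u_i=u_j$. A word $v$ satisfies $S\subseteq\Pal(v)$ if and only if
$\langle S\rangle\subseteq\Pal(v)$, that is, if and only if $v$ is constant on the classes of
positions of $\langle S\rangle$. Hence $S$ generates $u$ if and only if $\langle S\rangle$
fits $u$.

The next proof reflects one palindrome inside another having the same endpoint. This device
is used in \cite{HHZ} to show that $\mu$ does not increase on passing to a factor.

\begin{lemma}\label{consecutive}
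Two consecutive members of a class are linked.
\end{lemma}

\begin{proof}
We name the intervals of the given length by their left endpoints. Suppose that $a<b<c$ and
that $c$ is linked to $a$ and to $b$. Let $H$ be the hull of $a$ and $c$, and put $b'=a+c-b$,
so that $a<b'<c$. The reflection $\rho_H$ takes the hull of $b$ and $c$ to the hull of $a$ and
$b'$. Hence $a$ and $b'$ are linked. It also takes $b$ to $b'$, so these two are linked or equal.

Now take a path of links between two members of a class. If its largest vertex lies to the
right of both ends, the preceding remark lets us delete this vertex or replace it by a smaller
one. (If its two neighbours coincide, we just remove the detour.) After finitely many steps no
vertex lies to the right of both ends. The symmetric procedure then removes the vertices to
the left of both ends, and it does not increase the maximum. If the ends are consecutive in
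their class, the resulting path has no other vertices.
\end{proof}

Let $\ell(t)$ be the length of the longest member of $C$ which ends at $t$.

\begin{lemma}\label{basic}
Let $C$ be a system on $\Omega$.
\begin{itemize}
\item[(i)] An interval $J$ ending at $t$ is leftmost in its class if and only if $\ell(t)\le|J|$.
\item[(ii)] Sending $t$ to the class of $[t-\ell(t)+1,t]$ is a bijection from $\Omega$ onto
the set of nodes.
\item[(iii)] The members of $C$ contained in an interval $K$ form a system $C|_K$, whose
equivalence relation is the restriction of $\sim$.
\end{itemize}
\end{lemma}

\begin{proof}
A member of $C$ which ends at $t$ and is longer than $J$ reflects $J$ to the left. Conversely,
if $J$ has a predecessor in its class, their hull is such a member by Lemma~\ref{consecutive}.
This proves (i), and (ii) follows by taking the leftmost member of each node. Part (iii) is
immediate from Lemma~\ref{consecutive}.
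\end{proof}

The nodes of length at least $2$ form a forest $T(C)$. Its roots are the nodes of length $2$
or $3$, and for $|I|\ge4$ the parent of the class of $I$ is the class of $I^\circ$. The
\emph{width} $\lambda(C)$ is the supremum of the sizes of the antichains of $T(C)$. For finite
$\Omega$ it is the number of \emph{leaves}, that is, of nodes of $T(C)$ without a child. By
Lemma~\ref{basic}(iii), $T(C|_K)$ is a subforest of $T(C)$ closed under taking parents, so
$\lambda(C|_K)\le\lambda(C)$.

Lemma~\ref{basic}(ii) refines the bound $D(u)\ge0$ of Droubay, Justin and Pirillo
\cite{DrJuPi}. When $u$ is rich, the nodes of $\Pal(u)$ correspond to the nonempty palindromic
factors of $u$, and $T(\Pal(u))$ is essentially the palindromic tree of Rubinchik and Shur
\cite{RuSh}.

\begin{lemma}\label{leaves}
Let $C$ be a finite system and $S\subseteq C$. Then $\langle S\rangle=C$ if and only if $S$
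meets every leaf of $T(C)$.
\end{lemma}

\begin{proof}
Removing a leaf from $C$ preserves (C1) and (C2), so the condition is necessary. Suppose that
it holds, let $m\ge2$, and assume that $\langle S\rangle$ contains all members of $C$ longer
than $m$. The two systems then have the same links between intervals of length $m$. Every node
of length $m$ meets $\langle S\rangle$, by hypothesis if it is a leaf and by (C1) otherwise.
It is therefore contained in $\langle S\rangle$. We conclude by downward induction on $m$.
\end{proof}

\begin{prop}\label{formula}
For a finite word $u$ and an infinite word $x$,
\[
\mu(u)=\inf\{\lambda(C)\mid C\text{ fits }u\},\qquad
\psi(x)=\inf\{\lambda(C)\mid C\text{ fits }x\}.
\]
In particular $\mu(v)\le\mu(u)$ whenever $v$ is a factor of $u$.
\end{prop}

\begin{proof}
The first formula follows from Lemma~\ref{leaves}. A system which fits a word restricts to one
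which fits any given factor. This gives the last assertion, and it shows that
$\psi(x)\le\lambda(C)$ when $C$ fits $x$. If $\psi(x)\le k$, the systems of width at most $k$
which fit prefixes of $x$ form an infinite, finitely branching tree under restriction. By
K\"onig's lemma it has an infinite branch. The union of this branch fits $x$ and has width at
most $k$.
\end{proof}

\begin{lemma}\label{weak}
A finite word $u$ has $\mu(u)<+\infty$ if and only if it is weakly rich. In this case:
\begin{itemize}
\item[(i)] if $S\subseteq\Pal(u)$ and $\langle S\rangle$ has $c$ classes of positions, then
$\mu(u)\le\card S+c-\card\alf(u)$;
\item[(ii)] $\mu(u)\le\beta(u)+D(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{consecutive}, a system which fits $u$ contains every complete return to a
letter, so $u$ is weakly rich. Conversely, let $u$ be weakly rich. As long as there are more
classes than letters, two consecutive occurrences of some letter lie in different classes,
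and adding their hull to $S$ lowers the number of classes. This proves (i), and also that
$\Pal(u)$ fits $u$.

For (ii), let $m_q$ be the number of nodes of $\Pal(u)$ which spell the nonempty palindromic
factor $q$. By Lemma~\ref{basic}(ii), $\sum_q(m_q-1)=D(u)$. If $|q|\ge2$ and $q$ has an
extension in $u$, at most $m_q-1$ of these nodes are leaves. At most $\beta(u)$ palindromes
with $|q|\ge2$ have no extension. Hence there are at most $\beta(u)+D(u)$ leaves.
\end{proof}

We shall use two known results. Let $\pal_y(n)$ be the number of palindromic factors of $y$
of length $n$.

\begin{lemma}[Theorem 2.14 in \cite{GlJuWiZa}]\label{richreturns}
A word is rich if and only if all complete returns to its palindromic factors are palindromes.
\end{lemma}

\begin{lemma}[\cite{BaMaPe}]\label{BMP}
If $y$ is uniformly recurrent and its set of factors is closed under reversal, then
$\pal_y(n)+\pal_y(n+1)\le f_y(n+1)-f_y(n)+2$ for all $n$.
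\end{lemma}

\section{A characterization of words with $\psi(x)<+\infty$}

Let $\varphi$ and $p$ be as in Theorem~\ref{main}(iii). Then $\varphi(a)p=p\,\varphi(a)^R$ for
each letter $a$. It follows that for every word $v$,
\begin{equation}\label{mirror}
\varphi(v)p\ \text{ begins with }p\qquad\text{and}\qquad(\varphi(v)p)^R=\varphi(v^R)p.
\end{equation}

\begin{prop}\label{sufficient}
A weakly rich infinite word $x$ satisfies $\psi(x)\le\beta(x)+D(x)$. Each of the conditions
(ii) and (iii) of Theorem~\ref{main} implies $\psi(x)<+\infty$.
\end{prop}

\begin{proof}
The inequality follows from Lemma~\ref{weak}(ii). Under (ii), the palindromic factors of $x$
are covered by finitely many chains of successive extensions, so $\beta(x)$ is finite.

Assume (iii), with $z$ on $d$ letters. Then $\beta(z)=d+1$ and $D(z)=0$, so each nonempty
prefix $v$ of $z$ has a generating set of size at most $d+1$. By \eqref{mirror},
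$w\varphi(v)p$ is a prefix of $x$, and a generator $q$ of $v$ gives a palindrome $\varphi(q)p$
in it. The reflections in these palindromes carry the copies of $\varphi(a)p$ which come from
the occurrences of $a$ in $v$ onto one another. They therefore leave at most
$|w|+\sum_a|\varphi(a)p|$ classes of positions. By Lemma~\ref{weak}(i), $\mu(w\varphi(v)p)$ is
bounded independently of $v$.
\end{proof}

The substance of Theorem~\ref{main} is the converse.

\begin{prop}\label{converse}
Let $x\in\A^\nats$ have $\psi(x)=k<+\infty$. Then $x$ has a uniformly recurrent suffix, and
$f_x(n)=sn+c$ for large $n$, where $s\le k-2$. Moreover $x$ satisfies (ii), and it satisfies
(iii) with $z$ on at most $s+1$ letters.
\end{prop}

For the following lemmas we fix such a word $x$ and a system $C$ of width $k$ which fits it.
The difficulty is that $x$ may have many palindromes outside $C$, and equal factors may occupy
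inequivalent intervals. We first prove a finiteness property of the classes of $C$, and then
transfer it to the factors of $x$ by Hilbert's basis theorem.

\begin{lemma}\label{count}
We have $\ell(t)\to\infty$. The intervals of length $m$ fall into at most
$\frac12(k-2)m+\card\A+1$ classes. Hence $f_x(m)\le(k-2)m+2\card\A+2$.
\end{lemma}

\begin{proof}
For $j\ge1$, the nodes of length $2j$ or $2j+1$ form an antichain. By Lemma~\ref{basic}(ii),
at most $\card\A+km/2$ positions $t$ have $\ell(t)\le m$. The positions $t<m$ are among them,
and by Lemma~\ref{basic}(i) the others correspond to the classes of intervals of length $m$.
Each class accounts for at most two factors, a word and its reversal.
\end{proof}

An \emph{oriented interval} is an interval of length at least $2$ together with a direction in
which to read it. Let each $\rho_I$ with $I\in C$ act on the oriented subintervals of $I$,
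reversing their direction. Let $E_m$ be the resulting finite set of classes of oriented
intervals of length $m$. All members of a class read the same word. Deleting the last or the
first position read gives two maps $E_{m+1}\to E_m$, which we call \emph{prefix} and
\emph{suffix}.

Let $V_m$ be the space of functions $E_m\to\Q$. We make $V=\bigoplus_{m\ge2}V_m$ a graded
module over $\Q[X,Y]$ by setting, for $g\in V_m$ and $e\in E_{m+1}$,
\[
(Xg)(e)=g(\text{prefix of }e),\qquad (Yg)(e)=g(\text{suffix of }e).
\]
The functions which depend only on the word read form a graded submodule
$U=\bigoplus_{m\ge2}U_m$. Thus $U_m$ is the space of functions on the words of length $m$ in
$L$, where $L$ consists of the factors of $x$ and their reversals.

The graph in the next proof is an analogue, for classes of intervals, of the extension graphs
which define the eventually dendric shifts of Dolce and Perrin \cite{DoPe}.

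\begin{lemma}\label{noether}
Every submodule of $V$ is finitely generated.
\end{lemma}

\begin{proof}
Since $\Q[X,Y]$ is Noetherian, it suffices to show that $V_{m+2}=XV_{m+1}+YV_{m+1}$ for large
$m$. A forest of finite width has only finitely many nodes with more than one child. Take
$m\ge2$ larger than the lengths of all such nodes of $T(C)$.

Let $\Gamma$ be the bipartite multigraph on a left and a right copy of $E_{m+1}$ in which
$e\in E_{m+2}$ is an edge from its prefix, on the left, to its suffix, on the right. On a
bipartite forest, every function on the edges is the sum of a function of the left end and a
function of the right end. So it is enough to prove that $\Gamma$ is a forest. Changing the
direction of reading, $e\mapsto\bar e$, is an automorphism of $\Gamma$ which exchanges the two
sides. Call an edge \emph{special} if its intervals belong to $C$. A special edge satisfies
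$e=\bar e$, so the special edges correspond to the nodes of length $m+2$.

Let $e$ be not special, and let $[t-m-1,t]$ be the leftmost interval in the underlying class.
Exchanging $e$ and $\bar e$ if necessary, we may assume that this interval read forwards
represents $e$. It is not in $C$, so $\ell(t)\le m+1$ by Lemma~\ref{basic}(i). By the same
lemma, $[t-m,t]$ is equivalent to no interval ending before $t$. In particular it is not
equivalent to $[t-m-1,t-1]$, and so $e\ne\bar e$. Now insert the non-special edges in order of
increasing $t$. At the time of insertion, the right end of $e$ and the left end of $\bar e$
belong to no other edge. Hence the non-special edges form a forest $\Gamma'$.

Adjacent edges give the same element of $E_m$ when their first and last positions are deleted.
Two special edges in one component would thus be two children of a node of length $m$, which
is excluded. So a cycle of $\Gamma$ would consist of one special edge $e$ and the path in
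$\Gamma'$ between its ends. The automorphism exchanges the ends of $e$, and therefore maps this
path onto itself backwards. The path has odd length, so its middle edge is fixed. But no edge
of $\Gamma'$ is fixed.
\end{proof}

The next lemma parallels the minimality of irreducible eventually dendric shifts \cite{DoPe}.

\begin{lemma}\label{tail}
Some suffix of $x$ is uniformly recurrent, and its set of factors is closed under reversal.
\end{lemma}

\begin{proof}
Let $\mathcal W$ be a set of factors of $x$, none of which is a factor of another. We claim
that $\mathcal W$ is finite, and we may ignore words of length less than $2$. By
Lemma~\ref{noether}, the submodule generated by the indicator functions $1_w$,
$w\in\mathcal W$, is generated by those with $w$ in a finite subset $\mathcal W_0$. The
function $X^iY^j1_w$ vanishes on words which do not contain $w$. So each word of $\mathcal W$
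contains a word of $\mathcal W_0$, and $\mathcal W=\mathcal W_0$.

The claim applies to the complete returns to a given factor. Hence a factor which occurs
infinitely often does so with bounded gaps. It also applies to the minimal factors among those
which occur only finitely often. Some suffix $y$ of $x$ avoids all of these, and $y$ is then
uniformly recurrent. Since $\ell(t)\to\infty$, the word $y$ contains arbitrarily long
palindromes. Each factor of $y$ occurs in one of them, and so does its reversal.
\end{proof}

\begin{lemma}\label{returns}
All complete returns to sufficiently long palindromic factors of $x$ are palindromes.
Consequently $D(x)<+\infty$.
\end{lemma}

\begin{proof}
Let $e\in L$ be a word of length $m+1\ge3$. For an interval $J$ of length $m$ ending at $t$,
let $g_e(J)$ be the number of occurrences of $e$ in $x_1\cdots x_t$ minus the number of
occurrences of $e^R$ there. A palindrome contains $e$ and $e^R$ equally often, so $g_e$ takes
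the same value on linked intervals. Thus $g_e$ is an element of $V_m$ which does not depend on
the direction of reading. Let a window of length $m$ slide along an oriented interval. Whichever
the direction, $g_e$ increases by one each time $e$ is read and decreases by one each time
$e^R$ is read. So its increments are determined by the word read.

We claim that $X^iY^jg_e\in U$ whenever $i+j$ is large enough in terms of $e$. Let
$y=x_{N+1}x_{N+2}\cdots$ be as in Lemma~\ref{tail}. The function $g_e$ takes finitely many
values. Choose an interval $K$ to the right of $N$ within which $g_e$ attains both the largest
and the smallest of the values that it takes to the right of $N$. Put $w=x[K]$. Along any
oriented interval to the right of $N$ which reads $w$, the successive values of $g_e$ are
those along $K$ plus a constant. By the choice of $K$ this constant is zero. By
Lemma~\ref{tail}, every long enough word $v\in L$ has an occurrence of $w$ with at least $N$
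letters on each side. In any oriented interval which reads $v$, this occurrence lies to the
right of $N$. So $v$ determines the values of $g_e$ on that occurrence, and hence along the
whole interval. This proves the claim.

By Lemma~\ref{noether}, the submodule generated by all the $g_e$ is generated by finitely many
of them. By the claim, its homogeneous elements of large degree lie in $U$. In particular
$g_e\in U$ for every sufficiently long word $e\in L$.

Suppose now that $r$ is a non-palindromic complete return to a long palindrome $q$. Let $v$ be
the longest common prefix of $r$ and $r^R$, and let $e$ be the prefix of $r$ of length $|v|+1$.
As $q$ is a proper prefix of $e$, the word $e$ can occur in $r$ or in $r^R$ only as a prefix.
Thus $r$ contains $e$ once and does not contain $e^R$. Hence, in an occurrence of $r$, the
function $g_e$ takes different values on the prefix $v$ and on the suffix $v^R$. But the first
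read forwards and the second read backwards give the same word. This contradicts $g_e\in U$.

Finally, the longest palindromic suffix of $x_1\cdots x_t$ has length at least $\ell(t)$. For
large $t$ it has no earlier occurrence, since the complete return ending at $t$ would be a
longer palindromic suffix. So all but finitely many positions contribute a new palindrome, and
$D(x)$ is finite.
\end{proof}

\begin{lemma}\label{branch}
Every sufficiently long palindromic factor of $x$ has at most one extension.
\end{lemma}

\begin{proof}
By Lemma~\ref{noether}, $U_{m+2}=XU_{m+1}+YU_{m+1}$ for large $m$. Suppose that $q$ is a long
palindrome and that $aqa$ and $bqb$ are factors, with $a\ne b$. There are functions $F,G$ on
letters such that $1_{aqa}(cqd)=F(c)+G(d)$ whenever $cqd\in L$. Averaging this over $cqd$ and
$dqc$, we get
\[
1_{aqa}(cqd)=H(c)+H(d),\qquad\text{where }H=(F+G)/2.
\]
By symmetry we may assume that some occurrence of $aqa$ precedes an occurrence of $bqb$. Choose
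them so that no occurrence of $aqa$ starts in between. By Lemma~\ref{returns}, the letter after
an occurrence of $q$ equals the letter before the next one. So the successive occurrences of
$q$, from the first chosen one to the second, have contexts
$c_0qc_1,c_1qc_2,\ldots,c_{h-1}qc_h$, with $c_0=c_1=a$ and $c_{h-1}=c_h=b$. Then $H(c_1)=1/2$,
and $H(c_{i+1})=-H(c_i)$ for $1\le i<h$. This contradicts $c_{h-1}=c_h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{converse}]
Condition (ii) follows from Lemmas~\ref{returns} and~\ref{branch}.

Let $y=x_{N+1}x_{N+2}\cdots$ be the longest recurrent suffix of $x$. It has the same factors as
the suffix in Lemma~\ref{tail}. Since $\psi(y)\le k$, the preceding lemmas also apply to $y$.
For the module $U$ built from $y$ we have $\dim U_m=f_y(m)$. The Hilbert function of a finitely
generated graded $\Q[X,Y]$-module is eventually a polynomial of degree at most one. So $f_y$ is
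eventually affine, and its slope $s$ is at most $k-2$ by Lemma~\ref{count}. The suffixes of $x$
starting at $1,\ldots,N$ are not recurrent. Hence they are pairwise distinct, and their long
prefixes do not occur in $y$. Therefore $f_x(m)=f_y(m)+N$ for large $m$.

For (iii) we code $y$ by return words, as Balkov\'a, Pelantov\'a and Starosta \cite{Defect} do
for uniformly recurrent words of finite defect. Since $y$ satisfies (ii), $\beta(y)$ is finite,
and so only finitely many of its palindromes have no extension. Choose a nonempty palindromic
factor $p$ of $y$ so long that every palindromic factor of length at least $|p|$ has exactly one
extension in $y$ and only palindromic complete returns. Write the complete returns to $p$ in $y$
as $\varphi(1)p,\ldots,\varphi(d)p$. Cutting $y$ before each occurrence of $p$ gives
$x=w\varphi(z)$ for a word $z$ on $d$ letters.

The occurrences of a word $v$ in $z$ correspond bijectively to those of $\varphi(v)p$ in $y$,
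and $\varphi(v)p$ determines $v$. By \eqref{mirror}, $v$ is a palindrome if and only if
$\varphi(v)p$ is. Complete returns correspond to complete returns, so $z$ is rich by
Lemma~\ref{richreturns}. Let $v$ be a palindromic factor of $z$, possibly empty. The
palindromes of $y$ in which $\varphi(v)p$ is central form a single infinite chain. By uniform
recurrence, this chain has a first member after $\varphi(v)p$ which begins with $p$. A word
$ava$ is a factor of $z$ exactly when $\varphi(ava)p$ is that member. Thus $z$ has property PE.

None of the $d+1$ palindromes $p,\varphi(1)p,\ldots,\varphi(d)p$ is central in another, so their
chains are disjoint. Hence $\pal_y(n)+\pal_y(n+1)\ge d+1$ for large $n$, and Lemma~\ref{BMP}
gives $d\le s+1$.
\end{proof}

Propositions~\ref{sufficient} and~\ref{converse} together prove Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{exact}]
We have $\psi(z)\le\beta(z)+D(z)=d+1$. Every palindromic factor of $z$ is central in arbitrarily
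long ones, so it occurs in the suffix $y$ given by Lemma~\ref{tail}. Hence
$\pal_y(n)+\pal_y(n+1)=d+1$. By Lemma~\ref{BMP} and Theorem~\ref{main},
$d+1\le s+2\le\psi(z)$.
\end{proof}

\section{A characterization of words with $\mu(u)\le3$}

We use the following facts from \cite[Chapter 2]{Lothaire}. The factors of Sturmian words are
exactly the finite balanced words. A word over $\{0,1\}$ which is not balanced contains $0q0$
and $1q1$ for some palindrome $q$. The morphisms $0\mapsto01,\,1\mapsto0$ and
$0\mapsto0,\,1\mapsto01$ send Sturmian words to Sturmian words. In this section $\varphi$
denotes the morphism $0\mapsto PQ$, $1\mapsto PR$.

\begin{prop}\label{threeif}
Every word $u=sryr^Rt$ as in Theorem~\ref{three} has $\mu(u)\le3$.
\end{prop}

\begin{proof}
Let $y$ be a factor of the dilated Sturmian word $\varphi(z)$, and let $w$ be a factor of $z$.
The centre of a palindrome in $w$ is $\eps$, $0$ or $1$. For each centre which is present, choose
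an occurrence of the longest palindrome $q$ with that centre, allowing $q=\eps$. Since $z$ is rich
and has property PE, these occurrences meet all leaves of $T(\Pal(w))$, and so they generate $w$.
Let $S$ consist of the corresponding nonempty occurrences of $\varphi(q)P$ in $\varphi(w)P$.

Consider a word $v$ of length $|\varphi(w)P|$ with $S\subseteq\Pal(v)$. The windows $PQP$ which
come from the letters $0$ of $w$ carry the same factor of $v$ up to reversal. One of them is
reflected onto itself, so they all carry the same palindrome. The same holds for the windows $PRP$.
Consecutive windows $P$ therefore carry mutually reversed words. One of these is a palindrome,
because of the centre $\eps$, so they are all equal. Thus $v$ is a letter-to-letter image of
$\varphi(w)P$, and $S$ generates $\varphi(w)P$. It follows that $\mu(y)\le3$.

The letters of $s$ and $t$ need no generator. If $|y|\le1$, one generator suffices for $ryr^R$. It
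remains to show that a palindrome $y$ with $|y|\ge2$ has a generating set of size at most $3$ which
contains the whole interval of $y$, since this generator can then be enlarged to $ryr^R$.

If $y$ is a power of a letter, take $[1,|y|]$ and $[1,|y|-1]$. Otherwise $y$ has a central factor
$ca^jc$ with $c\ne a$. Complete returns to letters in $z$ are palindromes, so two consecutive
occurrences of a letter in $\varphi(z)$ are symmetric about the centre of a block $P$ (possibly
empty), $Q$ or $R$. Thus $y$ is concentric with a block. Since $Q$ and $R$ have no letter in common,
$y$ is central in $\varphi(w)P$ for some palindromic factor $w$ of $z$. For this $w$ the set $S$
contains the whole of $\varphi(w)P$, so $\langle S\rangle$ contains the interval of $y$. The
restriction of $\langle S\rangle$ to $y$ has at most three leaves, and this interval is one of them.
Lemma~\ref{leaves} finishes the proof.
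\end{proof}

For the converse, call a word $u$ of length $n\ge3$ \emph{reduced} if all of its letters occur in
$u_2\cdots u_{n-1}$.

\begin{lemma}\label{extend}
If $u$ is reduced and $\mu(u)\le k$, there is a letter $a\in\alf(u)$ such that $ua$ is reduced and
$\mu(ua)\le k$. The same holds on the left.
\end{lemma}

\begin{proof}
Let $C$ fit $u$ and have width at most $k$. Let $I=[i,n]$ be the longest member of $C$ ending at
$n=|u|$ with $i\ge2$. Since $u$ is reduced, Lemma~\ref{consecutive} gives $|I|\ge2$. By the same
lemma and the choice of $I$, a predecessor of $I$ in its class must start at $1$. So no member of
this class has the form $J^\circ$, and the class is a leaf. By Lemma~\ref{leaves}, some generating
set of size at most $k$ contains $I$. Replacing $I$ by $[i-1,n+1]$ gives a generating set of $ua$,
where $a=u_{i-1}$. This word is clearly reduced.
\end{proof}

\begin{prop}\label{threeonlyif}
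A reduced word $u$ with $\mu(u)\le3$ is a factor of a dilated Sturmian word.
\end{prop}

\begin{proof}
It suffices to find simple palindromes $P,Q,R$ with disjoint alphabets, possibly empty, and a
balanced word $w$, such that $u$ is a factor of $\varphi(w)P$. Indeed, if only one of the three is
nonempty, $u$ is a factor of a power of a simple palindrome. Such a power is the image of the
balanced word $0^j$ under a morphism of the required form. If $R$ alone is empty, $\varphi$ is
$0\mapsto01,\,1\mapsto0$ followed by $0\mapsto P,\,1\mapsto Q$. The case where $Q$ alone is empty
is symmetric.

Using Lemma~\ref{extend}, add $2\card\alf(u)+2$ letters on each side of $u$ to get a word $v$ with
$\alf(v)=\alf(u)$ and $\mu(v)\le3$. Let $C$ fit $v$ and have width at most $3$, and let $S$ contain
one member of each leaf. A \emph{turn} is a member of $C$ of length $2$ or $3$. By
Lemma~\ref{consecutive}, every complete return to a letter is concentric with a turn. In particular
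there are at least two turns on each side of $u$. List the turns in the order of their centres, and
let $\tau$ be the word formed by their classes. Its letters are the roots of $T(C)$, so there are
at most three of them.

\emph{The structure of $\tau$.}
Let $I\in C$ with $|I|\ge2$. The turns contained in $I$ are those whose centres lie strictly between
the ends of $I$, and they form an interval $\hat I$ of positions of $\tau$. The reflection $\rho_I$
reverses their order, preserves their classes, and fixes the turn concentric with $I$. So
$\tau[\hat I]$ is a palindrome of odd length, whose central letter is the root of the tree containing
the class of $I$.

The intervals $\hat I$ with $I\in S$ generate $\tau$. To see this, suppose that they are palindromic
in a word $\sigma$ of length $|\tau|$. The singletons, together with all $I\in C$ such that
$\hat I\in\Pal(\sigma)$, form a system containing $S$. This system is therefore $C$, and so $\sigma$
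has equal letters at linked turns.

By Lemma~\ref{consecutive}, all complete returns to letters in $\tau$ are then palindromes of odd
length. In particular adjacent letters of $\tau$ differ. Three letters cannot be pairwise adjacent
in $\tau$: a shortest factor showing all three adjacencies would have the form $BA\cdots B'B$, with
an interior alternating between $A$ and $B'$, and would be a non-palindromic complete return to $B$.
Hence one letter $A$ occupies every second position of $\tau$. Erase $A$, and regard the result as a
word $z$ over $\{0,1\}$.

We claim that $z$ is balanced, and may assume that it contains both letters. Each of the three trees
of $T(C)$ then has one leaf. So $z$ is generated by an even palindrome (possibly empty), a palindrome
with centre $0$, and a palindrome with centre $1$. By Lemma~\ref{leaves}, the system which they
generate has at most one leaf for each of the three centres. Hence it has at most one node of each
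length and centre. Its $|z|$ nodes therefore spell distinct palindromes. Since $D(z)\ge0$, these are
all the nonempty palindromic factors of $z$. So $z$ does not contain both $0q0$ and $1q1$ for any
palindrome $q$, which proves the claim.

\emph{Cutting at the turns of class $A$.}
Let $b$ be the central letter of these turns if they have length $3$, and let $b=\eps$ otherwise. The
part of $v$ from the centre of one such turn to the centre of the next has the form $bWb$. By
Lemma~\ref{consecutive} it is a palindrome, concentric with the only turn in between. Two equal
letters always have the centre of a turn strictly between them, so $bWb$ is simple. Moreover $W$
depends only on the class $i\in\{0,1\}$ of the middle turn. Indeed, two consecutive turns of class $i$
are exchanged by the reflection in their hull, and this reflection exchanges the turn following the
first with the turn preceding the second. Write $W=W_i$. Then $u$ is a factor of
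\[
bW_{w_1}bW_{w_2}\cdots bW_{w_h}b,
\]
where $w=w_1\cdots w_h$ is the factor of $z$ lying between the first and the last $A$.

If all the words $W_{w_j}$ are equal, take $P=b$, $Q=W_{w_1}$, $R=\eps$ and the balanced word $0^h$.
Otherwise write $W_0=rQr^R$ and $W_1=rRr^R$ with $r$ as long as possible, and put $P=r^Rbr$. Then
$P,Q,R$ are simple, $P$ has no letter in common with $Q$ or $R$, and $u$ is a factor of $\varphi(w)P$.
We are done unless $Q$ and $R$ share a letter.

In that case, consider the occurrence of $QPR$ or $RPQ$ in $v$ given by two adjacent distinct letters
of $w$. It contains a complete return to the shared letter which starts in one outer block and ends in
the other. The only centre of a turn strictly inside this return is the centre of $P$. So the return
is concentric with $P$, and $Q$ and $R$ begin with the same letter $c$. By the maximality of $r$, we
have up to symmetry $Q=c$ and $R=cR'c$. Let $\theta$ be the morphism $0\mapsto0,\,1\mapsto01$, and let
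$\varphi'$ be the morphism $0\mapsto cP,\,1\mapsto cR'$. Then $c\,\varphi(w)P=\varphi'(\theta(w)0)$.
The word $\theta(w)0$ is balanced, and $c,P,R'$ are simple with disjoint alphabets, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
One direction is Proposition~\ref{threeif}. Let $\mu(u)\le3$. As long as the first or the last letter
occurs only once, remove it. This defines $s$ and $t$. If what remains is neither empty nor reduced, it
is a complete return to a letter, and hence a palindrome. In that case remove its first and last
letters repeatedly, until it is reduced or has length at most $1$. This defines $r$ and $y$. Now apply
Proposition~\ref{threeonlyif} to $y$ if $|y|>1$.
\end{proof}

\section{The complexity of computing $\mu(u)$}

We reduce from the NP-complete problem \textsc{Set Cover} \cite{Karp}. Let $A_1,\ldots,A_M$ be nonempty
sets with union $\{1,\ldots,N\}$, and let $\kappa$ be the least number of them which have this union.
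For $F\subseteq\Pal(w)$, let $\mu(w\mid F)$ be the least size of a set $S$ such that $S\cup F$
generates $w$. We first encode $\kappa$ in this relative quantity, then dispose of $F$, and finally pass
to two letters. All three constructions take polynomial time.

\begin{lemma}\label{cover}
One can construct a word $w$, and a set $F\subseteq\Pal(w)$ containing all singletons, such that
$\mu(w\mid F)=\kappa$.
\end{lemma}

\begin{proof}
Consider the palindromes
\[
Z=1\,2\cdots(3N)\cdots2\,1,\qquad Y_j=1\,2\cdots(3j-1)\cdots2\,1\quad(1\le j\le N),
\]
and let $Y_j'$ be $Y_j$ with its central letter replaced by $0$. Let $X_i$ be the product of the $Y_j$
with $j\in A_i$, in decreasing order of $j$. Define $X_i'$ in the same way from the $Y_j'$. Put
\[
w_0=\prod_{i=1}^M Z\,X_i\,\#\,X_i^R\,Z\,X_i'\,\#\,(X_i')^R\,Z\,\#,
\]
where every $\#$ stands for a new letter. Obtain $w_1$ from $w_0$ by inserting a $0$ between every two
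adjacent letters. Obtain $w$ from $w_1$ by replacing each letter $3j-1$ by $0$. Let $F=\Pal(w_1)$.

The word $w_1$ is weakly rich. Its complete returns to $0$ have length at most $3$. For a letter
$c\in\{1,\ldots,3N\}$, the blocks of $ZX_i$ or $ZX_i'$ which contain $c$ form an initial segment. So in
$w_0$ a complete return to $c$ is central in a block, or has the form $c\cdots1\,1\cdots c$, or is
symmetric about a letter $\#$. Hence the classes of positions of $F$ are given by the letters of $w_1$.

Say that $I\in\Pal(w)$ \emph{covers} $j$ if $\rho_I$ exchanges two positions which carry $3j-1$ and $0$
in $w_1$. We claim that $\rho_I$ exchanges no other pair of distinct letters of $w_1$, and that the
numbers covered by $I$ all lie in one set $A_i$.

Every second letter of $w$ is $0$, and the runs of zeros have length $1$ or $3$. So the only nonempty
even palindrome in $w$ is $00$, and for it the claim is clear. An odd palindrome exchanges positions of
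$w_0$ with positions of $w_0$. In $w_0$, the neighbours of a letter $3j-1$, and those of the centre of
$Y_j'$, belong to $\{3j-2,3j\}$. Comparing the neighbours on the inner side, we see that a letter $3j-1$
can be exchanged only with the same letter or with the centre of a block $Y_j'$. Finally, $I$ contains at
most one $\#$, so it meets $X_i'\#(X_i')^R$ for at most one $i$. This proves the claim.

Thus $S\cup F$ generates $w$ if and only if each $j$ is covered by a member of $S$, and this requires
$\card S\ge\kappa$. Conversely, the factor $X_i^RZX_i'$ of $w_0$ gives a palindrome of $w$ which covers
all of $A_i$.
\end{proof}

Call a word \emph{centred} if it has a generating set of minimum size such that each of its letters is
the central letter of some generator.

\begin{lemma}\label{import}
From $w$ and $F$ as in Lemma~\ref{cover} one can construct a centred word $v$ with
$\mu(v)=\mu(w\mid F)+3\card F$.
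\end{lemma}

\begin{proof}
Start from $w$ and treat the members $I$ of $F$ in turn. The word built so far ends in a copy $w'$ of $w$
or of $w^R$. Write $w'=sqt$, where $q$ is the occurrence corresponding to $I$. Using two new letters $\#$
and $\$$, which we call \emph{markers}, prolong this copy to the palindrome
\[
G_I=w'\ \#\ t^Rq\ \$\ q\ \$\ qt\ \#\ (w')^R.
\]
Let $v$ be the final word. We define a letter-preserving map $\pi$ from the non-marker positions of $v$ to
the positions of $w$. It is the identity on the initial copy of $w$. Within $G_I$ we extend it to $t^Rq$
by reflection in the first $\#$, to the middle $q$ by reflection in the first $\$$, and to the last two
blocks by the reflection of $G_I$.

Every marker occurs exactly twice. Hence a palindrome containing a marker of $G_I$ either has this marker
as its centre and contains no other marker, or is central in $G_I$. In both cases its reflection sends a
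non-marker position $i$ to a position $i'$ with $\pi(i')=\pi(i)$ or $\pi(i')=\rho_I(\pi(i))$. So, for any
generating set of $v$, the images under $\pi$ of the marker-free generators, together with $F$, generate
$w$. There are thus at least $\mu(w\mid F)$ marker-free generators.

Each $G_I$ requires three further generators. One must be central in $G_I$, in order to join the two
letters $\$$. One must have centre $\$$, or else the middle $q$ is joined to nothing outside it. One must
have centre $\#$, or else the part between the two letters $\#$ is joined to nothing outside it. This
gives the lower bound.

Conversely, for each $I$ take $G_I$, its factor $qt\#t^Rq$ around the first $\#$, and its factor $q\$q$
around the first $\$$. These join all positions with the same image under $\pi$, join equal markers, and
realize every $\rho_I$ with $I\in F$. Adding $\mu(w\mid F)$ generators in the initial copy of $w$ gives a
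generating set of $v$. Every marker is the centre of one of these generators. So is every letter of $w$,
because $F$ contains the singletons.
\end{proof}

\begin{lemma}\label{binary}
Let $v$ be a centred word with $\alf(v)=\{1,\ldots,d\}$, and let $u=0h(v)$, where
\[
h(a)=1^{2a+1}\,0\,1^{2a}\,0\,1^{2a}\,0\,1^{2a+1}\,0.
\]
Then $\mu(u)=\mu(v)+2d$.
\end{lemma}

\begin{proof}
For the upper bound, take a generating set which shows that $v$ is centred, and replace each generator $q$
by $0h(q)$. In the first block $0h(a)$ of each letter $a$, add two generators. One is
$1^{2a}01^{2a}01^{2a}$, concentric with the second run of ones. The other is $01^{2a+1}0$, concentric with
the first run; we enlarge it to $101^{2a+1}01$ unless the block begins $u$.

In a word for which all these intervals are palindromic, the blocks of $a$ all carry the same palindrome
\[
o\,B\,o'\,E\,o''\,E^R\,o'\,B^R\,o,
\]
where $o,o',o''$ are letters, $|B|=2a+1$ and $|E|=2a$. The two added generators show that $o=o'=o''$, that
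$B$ and $E$ are palindromes, and that $E$ is a suffix of $B$. Hence $B$ has period $1$, and $B$ and $E$ are
powers of one letter. Adjacent blocks share a zero, so all zeros of $u$ are joined. The enlarged generators
join the ones of each new letter to those of an earlier letter, so all ones are joined. Thus
$\mu(u)\le\mu(v)+2d$.

For the lower bound, let $z$ be the word of lengths of the runs of ones in $u$. It is obtained from $v$ by
replacing each letter $a$ by the block $(2a+1)(2a)(2a)(2a+1)$. The zeros of $u$ correspond to the
\emph{gaps} of $z$, that is, to the places between its letters and at its two ends. Let $S$ generate $u$.
A generator with at least two zeros determines, between its first and last zeros, a palindrome of $z$. The
reflections in the resulting set $S'$ of palindromes join all gaps of $z$.

The two neighbours of a letter of $z$ have different parities, so the odd members of $S'$ are single
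letters. An even member has its centre in the middle of a block or between two blocks, and the blocks which
it meets form a palindrome of $v$. Let $S''$ be the set of these palindromes of $v$, and let $c\ge d$ be the
number of classes of positions of $\langle S''\rangle$. By Lemma~\ref{weak}(i), $\card S''\ge\mu(v)-c+d$.

Fix one of these $c$ classes and a parity. Mark the letters of $z$ which have this parity and lie in a block
of this class. An even member of $S'$ reflects marked letters to marked letters, so an even number of marked
letters lies between any two gaps which it exchanges. Since all gaps are joined, some member of $S'$ is a
single marked letter. The $2c$ sets of marked letters are disjoint, so
\[
\card S\ge\card S''+2c\ge\mu(v)+d+c\ge\mu(v)+2d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hard}]
Checking that a set generates $u$ is a connectivity test, so the problem is in NP.
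Lemmas~\ref{cover}, \ref{import} and~\ref{binary} produce in polynomial time a binary word $u$ with
$\mu(u)=\kappa+3\card F+2d$, where $\card F$ and $d$ are known from the construction.
\end{proof}

\end{document}
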